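\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\eps}{\varepsilon}

\title{Recognizing eccentric sequences is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eccentric sequence of a connected graph lists the eccentricities of its vertices. The problem of characterizing these sequences goes back to Lesniak (1975). It has been solved for trees, for maximal outerplanar graphs and for very small radius, but it has remained open for general graphs.

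We show that recognizing eccentric sequences is NP-complete, so they have no good characterization unless $\mathrm{NP}=\mathrm{coNP}$. The problem is hard already for unicyclic graphs of maximum degree three. It also stays NP-hard if each of the $n$ entries may be missed by $n^{1-\eps}$, whereas an error of $\eps n$ can be achieved in polynomial time. The hardness proofs rest on a description of the graphs that have as many non-central vertices as their order and radius allow.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines how hard it is to decide, exactly or approximately, whether a list of integers is the list of eccentricities of a graph.

We first fix the terminology. All graphs are finite, simple and connected. The \textbf{eccentricity} $e(v)$ of a vertex $v$ is the largest distance from $v$ to a vertex of the graph. The smallest eccentricity is the \textbf{radius} and the largest is the \textbf{diameter}. In a graph of radius $r$ we call
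\[
\lambda(v)=e(v)-r
\]
the \textbf{level} of $v$, and vertices of level $0$ are \textbf{central}. The levels of adjacent vertices differ by at most one. We write $m_\ell$ for the number of vertices of level $\ell$.

The \textbf{eccentric sequence} of a graph is the non-decreasing list of its eccentricities. A sequence is \textbf{eccentric} if it is the eccentric sequence of some graph. It is \textbf{minimal} if, in addition, no proper subsequence with the same set of values is eccentric. Two non-decreasing sequences of equal length are \textbf{$\delta$-close} if their corresponding entries differ by at most $\delta$. In algorithmic statements a sequence is given by listing its $n$ entries. We may assume that the entries are smaller than $n$, so their encoding does not matter.

The study of eccentric sequences was begun by Lesniak \cite{Le} and continued by Behzad and Simpson \cite{BS}. Their characterization is among the unsolved problems of Buckley and Harary \cite{BH}; see \cite{DD} for a more recent account. The main known results are the following.

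\begin{enumerate}[{\rm (E1)}]
\item (Lesniak \cite{Le}) The values of an eccentric sequence are consecutive, and each value except possibly the least occurs at least twice. Repeating an entry of an eccentric sequence of length at least two gives an eccentric sequence again, since one can add a twin of the corresponding vertex.
\item The eccentric sequences of trees (Lesniak \cite{Le}) and of maximal outerplanar graphs (Dankelmann, Erwin, Goddard, Mukwembi and Swart \cite{DEGMS}) have explicit characterizations.
\item The minimal eccentric sequences have been listed for least entry two (Nandakumar \cite{Na}) and three (Haviar, Hrn\v{c}iar and Monoszov\'a \cite{HHM97}). Hrn\v{c}iar and Monoszov\'a \cite{HM} studied those with two values.
\item (Haviar, Hrn\v{c}iar and Monoszov\'a \cite{HHM04}) A graph with few vertices compared with its radius, and with diameter not too large, contains a long geodesic cycle. The precise statement is Theorem \ref{tm:HHM} below.
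\end{enumerate}

To our knowledge the complexity of the general problem has not been determined. Our first result shows that (E2) cannot be extended even to graphs with a single cycle, unless $\mathrm{NP}=\mathrm{coNP}$ (Theorem \ref{tm:npc}).

\begin{theorem*}
Deciding whether a sequence is eccentric is NP-complete. For every class that contains the unicyclic graphs of maximum degree three, it is NP-hard to decide whether a sequence is the eccentric sequence of a member of the class.
\end{theorem*}

This covers, for example, planar, outerplanar and cactus graphs. The diameter $D$ of a graph of radius $r$ lies between $r$ and $2r$. At the two ends of this range the problem is trivial: by (E1), every such eccentric sequence arises from that of $C_{2r}$ (of $K_2$ if $r=1$) or of $P_{2r+1}$ by repeating entries. We prove hardness throughout $r+r^{\eps}\le D\le 2r-r^{\eps}$.

By (E1), it would suffice to know all minimal sequences, which is the programme behind (E3). We show that recognizing minimal sequences is NP-hard as well, and that there are at least $2^{\lfloor r/2\rfloor-4}$ of them with least entry $r\ge60$ (Corollary \ref{cor:many}).

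One may still hope for an approximate characterization. In Section \ref{sec:approx} we find how precise it can be (Theorems \ref{tm:gap} and \ref{tm:ptas}).

\begin{theorem*}
Fix $0<\eps<1$, and consider sequences of length $n$.
\begin{enumerate}[{\rm (1)}]
\item It is NP-hard to distinguish eccentric sequences from sequences that are not $n^{1-\eps}$-close to any eccentric sequence.
\item In polynomial time one can either find a graph whose eccentric sequence is $\eps n$-close to a given sequence, or conclude that the sequence is not eccentric.
\end{enumerate}
\end{theorem*}

The difficulty in a hardness proof is that the input says nothing directly about adjacency. We overcome it by choosing sequences for which a counting inequality is tight, so that every realization has a prescribed shape (Theorem \ref{tm:extremal}):

\begin{theorem*}
Let $G$ have radius $r$, diameter at most $2r-2$, order $n\le 3r-3$, and $m_1\ge30$. Then $G$ has at most $3(n-2r-1)$ non-central vertices. If equality holds, then $G$ is a cycle of length $2r+1$ with pendant paths.
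\end{theorem*}

The sequence then dictates the lengths of the pendant paths and the levels that they must fill. This is a packing problem.

The closest earlier work is \cite{HHM04}. The geodesic cycle comes from there, as does the idea of counting the central vertices on it. What we add is the analysis of equality and near equality, and the encoding of a packing problem. Reductions from \textsc{3-Partition} have been used for two other realization problems: by Abiad, Brimkov and Grigoriev \cite{ABG} for status sequences of trees, and by Zhang and Tian \cite{ZT} for planar degree sequences. The latter also force structure through a tight count. We use no result from these two papers.

\section{Geodesic cycles and shadows}\label{sec:shadow}

In this section we estimate eccentricities from the position of the vertices relative to a long cycle. A cycle $Z$ of $G$ is \textbf{geodesic} if any two of its vertices have the same distance in $Z$ as in $G$.

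\begin{theorem}[{Haviar, Hrn\v{c}iar and Monoszov\'a \cite[Theorem 2.6]{HHM04}; see also \cite[Lemma 3]{HZ}}]\label{tm:HHM}
If a graph has radius $r$, diameter at most $2r-2$ and at most $3r-2$ vertices, then it contains a geodesic cycle of length $2r$ or $2r+1$.
\end{theorem}

For the rest of the section, $G$ has radius $r$, diameter at most $2r-2$ and at most $3r-3$ vertices. Fix a cycle $Z$ as in Theorem \ref{tm:HHM}, and let $U$ be the set of vertices outside $Z$. Then $|U|\le r-3$. Two vertices of $Z$ are at distance at most $r$, and we call them \textbf{antipodes} if their distance is exactly $r$.

Let $\dep(v)$ be the distance from $v$ to $Z$. For each $u\in U$ choose a neighbour of depth $\dep(u)-1$, the \textbf{parent} of $u$. The parent edges inside $U$ form a spanning forest of $G[U]$, whose trees we call \textbf{branches}. Each branch has exactly one vertex of depth one.

\begin{definition}\label{df:shadow}
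Let $T$ be a branch. Its \textbf{root} $\rho\in Z$ is the parent of its vertex of depth one. Its \textbf{height} $h$ is the largest depth in $T$, and its \textbf{tip} $x$ is a fixed vertex of $T$ of depth $h$. Its \textbf{spine} $P$ consists of $x$ and the ancestors of $x$ in $T$, so $|P|=h$. For $z\in Z$ put
\[
\tau(z)=h+\dist(\rho,z)-r .
\]
The \textbf{shadow} of $T$ is $W=\{z\in Z:\tau(z)\ge1\}$. Let
\[
F=\{z\in Z:\dist(u,z)>r\text{ for some }u\in T\},
\]
and call $\eta=2|T|-|F|$ the \textbf{defect} of $T$. For a branch $T_i$ we write $\rho_i,h_i,x_i,P_i,\tau_i,W_i,F_i,\eta_i$.
\end{definition}

The shadow is an arc of $Z$ opposite to $\rho$, and it does not contain $\rho$. On this arc $\tau$ takes each of the values $1,\dots,h-1$ twice. It takes the value $h$ twice if $Z$ is odd and once if $Z$ is even. For $u\in T$ and $z\in Z$ we have
\begin{equation}\label{eq:upper}
\dist(u,z)\le\dep(u)+\dist(\rho,z)\le r+\tau(z).
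\end{equation}
Hence $F\subseteq W$, and the defect is a sum of three non-negative terms:
\begin{equation}\label{eq:defect}
\eta=2(|T|-h)+(2h-|W|)+|W\setminus F|.
\end{equation}

\begin{lemma}\label{lm:count}
Let $N$ be the number of non-central vertices of $G$.
\begin{enumerate}[{\rm (1)}]
\item If $z\in Z$ is not central, then for some $i$ we have $z\in F_i$ and $\lambda(z)\le\tau_i(z)$.
\item $\displaystyle \sum_i\eta_i+\Big(\sum_i|F_i|-\Big|\bigcup_iF_i\Big|\Big)\le 3|U|-N$. In particular $N\le3|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex farthest from a non-central $z\in Z$ lies in some branch, so (1) follows from \eqref{eq:upper}. By (1), $N\le|U|+|\bigcup F_i|$. The left side of (2) equals $2|U|-|\bigcup F_i|$.
\end{proof}

The next lemma is a converse of \eqref{eq:upper}. It says that a branch of small defect has no substantial shortcut to the cycle.

\begin{lemma}\label{lm:tip}
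Let $T$ be a branch with $\eta\le r-|U|$.
\begin{enumerate}[{\rm (1)}]
\item If $\eta<h$, then no vertex of $W$ has a neighbour in the component of $G[U]$ that contains $T$.
\item $\dist(x,z)\ge h+\dist(\rho,z)-2\eta$ for every $z\in Z$.
\item $\lambda(z)\ge\tau(z)-2\eta$ for $z\in Z$, and $\lambda(w)\ge\dep(w)-2\eta$ for $w\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $y\in W$ has such a neighbour. Then every vertex of $T$ is within distance $|U|$ of $y$. So no vertex of $Z$ within distance $r-|U|$ of $y$ belongs to $F$. Since $W$ is an arc containing $y$,
\[
|W\setminus F|\ge\min\{|W|,\ r-|U|+1\}>\eta,
\]
which contradicts \eqref{eq:defect}.

\smallskip\noindent
(2) If $h\le\eta$, the claim follows from $\dist(x,z)\ge\dist(\rho,z)-h$. So let $\eta<h$. For each $z\in Z$ there is an antipode $\rho^*$ of $\rho$ with $\dist(z,\rho^*)=r-\dist(\rho,z)$. By the triangle inequality it is therefore enough to prove
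\begin{equation}\label{eq:antipode}
\dist(x,\rho^*)\ge r+h-2\eta\qquad\text{for every antipode $\rho^*$ of $\rho$.}
\end{equation}

Take a shortest path from $x$ to $\rho^*$, and let $y$ be its first vertex on $Z$. As $Z$ is geodesic, we may assume that the path stays on $Z$ from $y$ onwards. By (1), $\tau(y)\le0$, while $\tau(\rho^*)=h$. So $\tau$ takes all the values $1,\dots,h$ on this path. Put $k=|W\setminus F|$. Since $k\le\eta<h$, the path contains a vertex $z\in F$ with $\tau(z)\le k+1$.

Choose $u\in T$ with $\dist(u,z)\ge r+1$. By \eqref{eq:upper}, $\dep(u)\ge h+1-\tau(z)\ge h-k$. Following parents from $u$, we reach the spine after $j\le|T|-h$ steps, at depth $\dep(u)-j$. Thus
\[
\dist(u,x)\le j+\big(h-\dep(u)+j\big)\le2(|T|-h)+k\le\eta ,
\]
and so $\dist(x,z)\ge r+1-\eta$. Moreover,
\[
\dist(z,\rho^*)\ge r-\dist(\rho,z)=h-\tau(z)\ge h-k-1 .
\]
As $z$ lies on a shortest path from $x$ to $\rho^*$, adding these two bounds gives \eqref{eq:antipode}.

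\smallskip\noindent
(3) The first bound is immediate from (2). If $w\in P$ and $\rho^*$ is an antipode of $\rho$, then (2) gives
\[
\dist(w,\rho^*)\ge\dist(x,\rho^*)-\big(h-\dep(w)\big)\ge r+\dep(w)-2\eta. \qedhere
\]
\end{proof}

\section{Graphs with the most non-central vertices}\label{sec:extremal}

We now describe the graphs for which the count of Lemma \ref{lm:count} is tight.

\begin{definition}\label{df:sun}
A \textbf{sun} consists of a cycle $Z$ of length $2r+1$ and pendant paths, called \textbf{rays}, of total length $s<r$. If the $i$th ray has length $h_i$ and is attached at $\rho_i\in Z$, we define $\tau_i$ and the shadow $W_i$ as in Definition \ref{df:shadow}. The vertex $\rho_i$ is not counted as a vertex of the ray. The sun is \textbf{separated} if the shadows are pairwise disjoint.
\end{definition}

The rays of a separated sun have distinct roots, so the sun is unicyclic with maximum degree at most three.

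\begin{lemma}\label{lm:sun}
A separated sun has radius $r$. A vertex $z\in Z$ has level $\tau_i(z)$ if $z\in W_i$, and level $0$ if it lies in no shadow. The vertices of the $i$th ray have levels $\sigma_i+1,\dots,\sigma_i+h_i$, where $\sigma_i=\lambda(\rho_i)$. Consequently $m_0=2r+1-2s$, there are $3s$ non-central vertices, and
\begin{equation}\label{eq:profile}
m_\ell=2f_\ell+g_\ell\qquad(\ell\ge1),
\end{equation}
where $f_\ell$ is the number of rays of length at least $\ell$ and $g_\ell$ is the number of ray vertices of level $\ell$.
\end{lemma}

\begin{proof}
The largest distance from $z\in Z$ to the cycle is $r$, and the largest distance from $z$ to the $i$th ray is $r+\tau_i(z)$. The shadows cover only $2s<2r+1$ vertices, so some vertex has eccentricity $r$. Since $h_i<r$, the eccentricity of $\rho_i$ is attained outside the $i$th ray. Hence the vertex of depth $j$ on this ray has eccentricity $e(\rho_i)+j$. Finally, $\tau_i$ takes each of the values $1,\dots,h_i$ twice on $W_i$.
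\end{proof}

\begin{theorem}\label{tm:extremal}
Let $G$ have radius $r$, diameter at most $2r-2$, order $n\le3r-3$, and $m_1\ge30$. Put $s=n-2r-1$. Then $G$ has at most $3s$ non-central vertices, with equality if and only if $G$ is a separated sun.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:sun}, separated suns attain equality. Assume that $G$ has $N\ge3s$ non-central vertices, and use the notation of Section \ref{sec:shadow}.

\smallskip\noindent{\bf Case 1.} $Z$ has length $2r$.

Here $|U|=s+1$, so Lemma \ref{lm:count} gives $\sum\eta_i\le3\le r-|U|$. Thus Lemma \ref{lm:tip} applies to every branch. Also $\eta_i\ge1$ for every $i$, by \eqref{eq:defect}.

Every vertex of level one lies in $W_i\cup T_i$ for some $i$. By Lemma \ref{lm:tip}(3), at most $2(2\eta_i+1)$ such vertices lie in $W_i$, and at most $2\eta_i+1$ lie in $P_i$. By \eqref{eq:defect}, $|T_i\setminus P_i|\le\eta_i/2$. Therefore
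\[
m_1\le\sum_i\Big(\tfrac{13}{2}\eta_i+3\Big)\le\tfrac{19}{2}\sum_i\eta_i<30,
\]
a contradiction.

\smallskip\noindent{\bf Case 2.} $Z$ has length $2r+1$.

Here $|U|=s$. By Lemma \ref{lm:count}, $N=3s$, all defects vanish, and the sets $F_i$ are pairwise disjoint. By \eqref{eq:defect}, $T_i=P_i$ and $F_i=W_i$. So $Z$ and the parent edges form a separated sun, and we must show that $G$ has no other edge.

Suppose that $uv$ is another edge, with $\dep(v)\le\dep(u)$. A geodesic cycle has no chord, so $u$ lies in a branch $T_i$. The set $T_i\cup\{\rho_i\}$ has one vertex of each depth from $0$ to $h_i$, and adjacent vertices differ in depth by at most one. Hence $v\notin T_i\cup\{\rho_i\}$. Let $y=v$ if $v\in Z$, and otherwise let $y$ be the root of the branch of $v$. Then $y\ne\rho_i$, and Lemma \ref{lm:tip}(2) gives
\[
h_i+\dist(\rho_i,y)\le\dist(x_i,y)\le\big(h_i-\dep(u)\big)+1+\dep(v).
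\]
It follows that $\dep(v)=\dep(u)\ge1$ and $\dist(\rho_i,y)=1$. So two branches have adjacent roots. Adjacent vertices of an odd cycle have a common antipode, and this vertex lies in both shadows. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:minimal}
If a separated sun of radius $r$ has diameter at most $2r-2$, order at most $3r-3$, and $m_1\ge31$, then its eccentric sequence is minimal.
\end{corollary}

\begin{proof}
Suppose not. By (E1), we can delete a single entry so that the result is eccentric and has the same set of values. A realization of it has order $2r+1+(s-1)$ and at least $3s-1$ non-central vertices, of which at least $30$ have level one. This contradicts Theorem \ref{tm:extremal}.
\end{proof}

\section{Packing rays into levels}\label{sec:npc}

An instance of \textsc{3-Partition} consists of positive integers $a_1,\dots,a_{3q}$ and $B$ with
\[
B/4<a_j<B/2\quad\text{and}\quad\sum_j a_j=qB .
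\]
It is \textbf{solvable} if the $a_j$ can be split into $q$ groups, each of sum $B$. Every such group is necessarily a triple. Solvability is NP-complete even when the numbers are written in unary \cite[Problem SP15]{GJ}. We may assume that $q\ge5$.

\begin{definition}\label{df:S}
Given such an instance, let $H$ and $r$ be integers with
\begin{equation}\label{eq:param}
H\ge3qB\quad\text{and}\quad r-H\ge3qB .
\end{equation}
For $1\le k\le q$, the $k$th \textbf{bin} is the set of levels
\[
J_k=\{H-2kB+1,\dots,H-2kB+B\}.
\]
Let $J=\bigcup_kJ_k$ and $s=H+qB$. The sequence $S(r,H)$ contains the value $r+\ell$ exactly $\mu_\ell$ times for $0\le\ell\le H$, where
\[
\mu_0=2r+1-2s,\qquad
\mu_\ell=3+2\,|\{j:a_j\ge\ell\}|+\mathbf 1_{\ell\in J}\quad(1\le\ell\le H).
\]
\end{definition}

All bins lie between the levels $2B$ and $H$, and consecutive bins are separated by $B$ levels outside $J$. We have $\sum_{\ell\ge1}\mu_\ell=3H+2qB+qB=3s$. So the length of $S(r,H)$ is $n=2r+1+s$. By \eqref{eq:param},
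\begin{equation}\label{eq:hyp}
n\le3r-3,\qquad r+H\le2r-2,\qquad \mu_1=6q+3\ge33 .
\end{equation}

\begin{theorem}\label{tm:reduction}
The following statements are equivalent:
\begin{enumerate}[{\rm (1)}]
\item the instance is solvable;
\item $S(r,H)$ is the eccentric sequence of a separated sun;
\item $S(r,H)$ is a minimal eccentric sequence;
\item $S(r,H)$ is eccentric.
\end{enumerate}
\end{theorem}

Before the proof we introduce coordinates. Write the cycle as $z_j$, with $j$ taken modulo $2r+1$, and attach a \textbf{long ray} of length $H$ at $z_0$. Its shadow is $\{z_j:r-H<|j|\le r\}$. For $1\le p<H$, call $z_{p-r}$ the \textbf{positive site} $p$ and $z_{r-p}$ the \textbf{negative site} $p$. At both sites the function $\tau$ of the long ray equals $H-p$.

The antipodes of $z_{p-r}$ are $z_p$ and $z_{p+1}$. Hence a ray of length $h$ at the positive site $p$ has shadow
\begin{equation}\label{eq:site}
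\{z_j:p-h<j\le p+h\}.
\end{equation}
At the negative site $p$ its shadow is the mirror image of \eqref{eq:site} under $z_j\mapsto z_{-j}$. In a separated sun, such a ray occupies the levels $H-p+1,\dots,H-p+h$.

\begin{proof}[Proof of Theorem \ref{tm:reduction}]
In view of \eqref{eq:hyp}, Corollary \ref{cor:minimal} shows that (2) implies (3), and Theorem \ref{tm:extremal} shows that (4) implies (2). Trivially (3) implies (4). It remains to compare (1) and (2).

\smallskip\noindent{\bf (1) implies (2).}
Start with the cycle and the long ray. Write the $k$th triple of a solution as $b_1,b_2,b_3$ with $b_3\le b_2$, and put
\[
p_1=2kB,\qquad p_2=p_1-b_1,\qquad p_3=p_2-b_2 .
\]
Attach rays of lengths $b_1$ and $b_3$ at the positive sites $p_1$ and $p_3$. Attach a ray of length $b_2$ at the negative site $p_2$.

The first two shadows are disjoint, because $p_3+b_3\le p_2=p_1-b_1$. The third lies on the other side of $z_0$. Every $z_j$ in these three shadows satisfies
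\[
(2k-1)B<|j|<(2k+1)B\le r-H .
\]
So shadows from different triples are disjoint, and they avoid both $z_0$ and the shadow of the long ray. The sun is therefore separated, and $z_0$ is central.

The long ray has one vertex on each of the levels $1,\dots,H$. The three rays of the $k$th triple together have one vertex on each level of $J_k$. Now \eqref{eq:profile} gives $m_\ell=\mu_\ell$ for all $\ell\ge1$, and Lemma \ref{lm:sun} gives $m_0=\mu_0$.

\smallskip\noindent{\bf (2) implies (1).}
Take a separated sun with eccentric sequence $S(r,H)$. Its rays have total length $s$. As $\mu_B=3$, equation \eqref{eq:profile} gives $f_B\le1$. If all rays were shorter than $B$, then all levels would be smaller than $2B<H$. So exactly one ray has length at least $B$. Let $H'$ be its length and $\sigma$ the level of its root. The root is not in the shadow of its own ray, so $\sigma<B$. The end of the ray has level $\sigma+H'$, so
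\begin{equation}\label{eq:top}
\sigma\le H-H' .
\end{equation}

By \eqref{eq:profile}, the number of ray vertices of level at least $B$ is
\[
\sum_{\ell=B}^H(\mu_\ell-2f_\ell)=3(H-B+1)+qB-2(H'-B+1).
\]
Subtracting this from $s=H+qB$, we find exactly $B-1-2(H-H')$ ray vertices of level less than $B$. The ray of length $H'$ alone contains $B-1-\sigma$ of them. Hence $2(H-H')\le\sigma$. Together with \eqref{eq:top} this forces $H'=H$ and $\sigma=0$. It also shows that no other ray has a vertex of level less than $B$.

For $1\le\ell<B$ we now have $g_\ell=1$, and therefore $f_\ell=1+|\{j:a_j\ge\ell\}|$. So the other rays have lengths exactly $a_1,\dots,a_{3q}$.

For $B\le\ell\le H$ we have $f_\ell=1$, and therefore $g_\ell=1+\mathbf 1_{\ell\in J}$. So the other rays together have one vertex on each level of $J$ and no further vertices. Each ray occupies an interval of levels, which must lie in a single bin. Grouping the rays by bins solves the instance.
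\end{proof}

\begin{theorem}\label{tm:npc}
Deciding whether a sequence is eccentric is NP-complete. Moreover:
\begin{enumerate}[{\rm (1)}]
\item For every class that contains the unicyclic graphs of maximum degree three, recognizing the eccentric sequences of its members is NP-hard.
\item Recognizing minimal eccentric sequences is NP-hard.
\item Let $0<\eps<1$. Let $D(r)$ be an integer-valued function, computable in time polynomial in $r$, with $r+r^\eps\le D(r)\le2r-r^\eps$ for all large $r$. Then the problem is NP-complete for sequences whose least entry $r$ and largest entry $D$ satisfy $D=D(r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A realization is a certificate that can be checked in polynomial time. The sequence $S(6qB,3qB)$ has length $16qB+1$, so Theorem \ref{tm:reduction} gives NP-hardness, (1) and (2). For (3), take a sufficiently large $r\ge(3qB)^{1/\eps}$ of polynomial size, and put $H=D(r)-r$. Then \eqref{eq:param} holds.
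\end{proof}

The same coordinates produce many minimal sequences.

\begin{corollary}\label{cor:many}
For $r\ge60$ there are at least $2^{\lfloor r/2\rfloor-4}$ minimal eccentric sequences with least entry $r$.
\end{corollary}

\begin{proof}
Take a long ray of length $H=\lfloor r/2\rfloor-2$, and a set $A\subseteq\{1,\dots,H-1\}$ with $|A|\ge14$. Since $H-1\ge27$, there are at least $2^{H-2}$ choices of $A$. For each $p\in A$ attach a ray of length one, at the positive site $p$ if $p$ is even and at the negative site $p$ if $p$ is odd.

By \eqref{eq:site} the sun is separated and $z_0$ is central. Its diameter is $r+H$, its order is less than $2r+1+2H\le3r-3$, and $m_1=3+2|A|\ge31$. So Corollary \ref{cor:minimal} applies. For $2\le\ell\le H$ we have $m_\ell=4$ if $H-\ell+1\in A$, and $m_\ell=3$ otherwise. Hence different sets $A$ give different sequences.
\end{proof}

\section{Approximate realizations}\label{sec:approx}

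\subsection{An error of $n^{1-\eps}$ does not help}

Theorem \ref{tm:extremal} needs exact equality, but the lemmas of Section \ref{sec:shadow} tolerate small defects. This lets us repeat the last argument with errors, after magnifying the instance. We write $t^+=\max\{t,0\}$.

\begin{theorem}\label{tm:gap}
For every fixed $0<\eps<1$, it is NP-hard to distinguish eccentric sequences of length $n$ from sequences of length $n$ that are not $n^{1-\eps}$-close to any eccentric sequence.
\end{theorem}

\begin{proof}
Take a unary instance of \textsc{3-Partition} with $q\ge5$ and capacity $B_0$. Let $K$ be a sufficiently large absolute integer constant, and put
\[
\delta=(33Kq^3B_0)^{\lceil1/\eps\rceil},\qquad\beta=q\delta,\qquad\Lambda=2Kq\beta .
\]
Multiply all numbers of the instance by $\Lambda$, and call the results $a_1\ge\dots\ge a_{3q}$ and $B$. Let $H=3qB$, $r=6qB$ and $S=S(r,H)$. The length $n=16qB+1$ is polynomial in the size of the instance. Since $n\le33Kq^3B_0\,\delta$, we have $n^{1-\eps}\le\delta$.

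If the instance is solvable, then $S$ is eccentric by Theorem \ref{tm:reduction}. Conversely, assume that the eccentric sequence of a graph $G$ is $\delta$-close to $S$. We will solve the instance. Below, the constants in $O(\cdot)$ are absolute and independent of $K$. Thus, for large $K$, every error term $O(q\beta)$ is a small fraction of $\Lambda$, and hence of $B$.

The radius $R$ of $G$ satisfies $|R-r|\le\delta$. So $G$ has diameter at most $2R-2$, and $3R-n\ge qB$. We may therefore use Section \ref{sec:shadow} with $R$ in place of $r$. Note that
\[
|U|=s+O(\delta)\quad\text{and}\quad R-|U|\ge qB .
\]
For integers $\ell\ge0$ put
\[
N(\ell)=\sum_{i>\ell}\mu_i=3(H-\ell)^++2\sum_j(a_j-\ell)^++|J\cap(\ell,\infty)|,
\qquad
\Phi(\ell)=\sum_i(h_i-\ell)^+ ,
\]
where the last sum runs over the branches of $G$. Let $Y(\ell)$ be the number of spine vertices of level greater than $\ell$.

\begin{lemma}\label{lm:balance}
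We have $\sum_i\eta_i=O(\beta)$, the spines contain $s+O(\beta)$ vertices in total, and
\begin{equation}\label{eq:balance}
2\Phi(\ell)+Y(\ell)=N(\ell)+O(\beta)\qquad\text{for all }\ell\ge0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of the Lemma]
Let $N_G(\ell)$ count the vertices of $G$ of level greater than $\ell$. The level of each vertex differs by at most $2\delta$ from the level that $S$ prescribes for it. Hence $N_G(\ell)\ge N(\ell+2\delta)$ for $\ell\ge0$, and $N_G(\ell)\le N(\ell-2\delta)$ for $\ell\ge2\delta$. For $\ell<2\delta$, Lemma \ref{lm:count} gives $N_G(\ell)\le3|U|=N(0)+O(\delta)$. As $\mu_i\le7q$ for $i\ge1$, we conclude that
\begin{equation}\label{eq:NG}
N_G(\ell)=N(\ell)+O(\beta)\qquad\text{for all }\ell\ge0 .
\end{equation}

In particular $3|U|-N_G(0)=O(\beta)$. By Lemma \ref{lm:count}(2), both $\sum\eta_i$ and the overlap $\sum|F_i|-|\bigcup F_i|$ are $O(\beta)$. So Lemma \ref{lm:tip} applies to every branch. By \eqref{eq:defect}, only $O(\beta)$ vertices of $U$ lie outside the spines.

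By Lemma \ref{lm:count}(1), at most $2\Phi(\ell)$ vertices of $Z$ have level greater than $\ell$. In the other direction, \eqref{eq:defect} shows that $F_i$ contains at least $2(h_i-\ell)^+-5\eta_i$ vertices $z$ with $\tau_i(z)>\ell+2\eta_i$. These have level greater than $\ell$ by Lemma \ref{lm:tip}(3). Summing over $i$ and subtracting the overlap, we get at least $2\Phi(\ell)-O(\beta)$ such vertices. Thus $N_G(\ell)=2\Phi(\ell)+Y(\ell)+O(\beta)$, and \eqref{eq:NG} gives \eqref{eq:balance}.
\end{proof}

\begin{lemma}\label{lm:long}
Exactly one branch $T_0$ has height at least $B$. Its height is $H+O(\beta)$, and $\lambda(w)=\dep(w)+O(\beta)$ for all $w\in P_0$.
\end{lemma}

\begin{proof}[Proof of the Lemma]
Two branches of height at least $B$ would give $\Phi(B/2)-\Phi(B)\ge B$. As $Y$ is non-increasing, \eqref{eq:balance} would then yield
\[
2B\le N(B/2)-N(B)+O(\beta)=\tfrac32B+O(\beta),
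\]
which is false. If there were no such branch, all levels would be smaller than $2B$ by Lemma \ref{lm:count}(1). But the largest level of $G$ is $H+O(\delta)$. So $T_0$ exists and is unique.

Put $\sigma=\lambda(\rho_0)$. Since $\rho_0\notin W_0$, Lemma \ref{lm:count}(1) gives $\sigma<B$. We claim that
\begin{equation}\label{eq:tiplevel}
\lambda(x_0)\ge h_0+\sigma-O(\beta).
\end{equation}
For $\sigma=0$ this follows from Lemma \ref{lm:tip}(3). Otherwise there is an $i\ne0$ with $\rho_0\in W_i$ and $\sigma\le\tau_i(\rho_0)\le h_i$. If $h_i\le\eta_i$, then $\sigma=O(\beta)$, and Lemma \ref{lm:tip}(3) suffices again.

Suppose that $h_i>\eta_i$. The vertex $\rho_0\in W_i$ has a neighbour in $T_0$. By Lemma \ref{lm:tip}(1), $T_0$ and $T_i$ therefore lie in different components of $G[U]$. So a shortest path from $x_0$ to $x_i$ contains a vertex $z\in Z$. By Lemma \ref{lm:tip}(2), its length is at least
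\[
h_0+\dist(\rho_0,z)+h_i+\dist(\rho_i,z)-O(\beta)\ge R+h_0+\tau_i(\rho_0)-O(\beta).
\]
This proves \eqref{eq:tiplevel}. Since $\lambda(x_0)\le H+2\delta$, we obtain
\begin{equation}\label{eq:s1}
0\le\sigma\le H-h_0+O(\beta).
\end{equation}

By \eqref{eq:balance}, $Y(B)=3(H-B)+qB-2(h_0-B)+O(\beta)$. So there are $B-2(H-h_0)+O(\beta)$ spine vertices of level at most $B$. Every $w\in P_0$ has $\lambda(w)\le\sigma+\dep(w)$, so $P_0$ contains at least $B-\sigma$ of them. Hence
\begin{equation}\label{eq:s2}
2(H-h_0)\le\sigma+O(\beta).
\end{equation}
By \eqref{eq:s1} and \eqref{eq:s2}, both $|H-h_0|$ and $\sigma$ are $O(\beta)$. The last assertion follows from $\lambda(w)\le\sigma+\dep(w)$ and Lemma \ref{lm:tip}(3).
\end{proof}

Call the remaining spines \textbf{short}, and number them so that $h_1\ge h_2\ge\cdots$. They have $qB+O(\beta)$ vertices in total. Let $\Phi'$ and $Y'$ be their contributions to $\Phi$ and $Y$. By Lemma \ref{lm:long}, $P_0$ contributes $(H-\ell)^++O(\beta)$ to each of $\Phi(\ell)$ and $Y(\ell)$. So \eqref{eq:balance} becomes
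\[
2\Phi'(\ell)+Y'(\ell)=2\sum_j(a_j-\ell)^++|J\cap(\ell,\infty)|+O(\beta).
\]
For $\ell\ge B$ the first term on each side vanishes, which determines $Y'(\ell)$ up to $O(\beta)$. In particular $Y'(B)=qB+O(\beta)$. For $\ell<B$, the number $Y'(\ell)$ lies between $Y'(B)$ and the total size of the short spines, so it is $qB+O(\beta)$ as well. Consequently, for every $\ell\ge0$,
\begin{align}
Y'(\ell)&=|J\cap(\ell,\infty)|+O(\beta),\label{eq:Y}\\
\Phi'(\ell)&=\sum_j(a_j-\ell)^++O(\beta).\label{eq:Phi}
\end{align}

For a list of non-negative integers $t_i$, padded with zeros, the sum of the $k$ largest terms is $\min_{\ell\ge0}\big(k\ell+\sum_i(t_i-\ell)^+\big)$. By \eqref{eq:Phi}, these sums for the lists $(h_j)_{j\ge1}$ and $(a_j)$ differ by $O(\beta)$ for every $k$. Therefore
\begin{equation}\label{eq:heights}
h_j=a_j+O(\beta)\quad(1\le j\le3q),\qquad\sum_{j>3q}h_j=O(\beta).
\end{equation}

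By \eqref{eq:Y}, the short spines have $B+O(\beta)$ vertices with level in any given bin. So only $O(q\beta)$ of their vertices have level outside $J$. Each of $P_1,\dots,P_{3q}$ has more than $B/4-O(\beta)$ vertices, and hence meets a bin. It meets only one, because it is a path with fewer than $B$ vertices and the bins are separated by $B$ levels.

Let $I_k$ be the set of those $j\in\{1,\dots,3q\}$ for which $P_j$ meets $J_k$. These sets partition $\{1,\dots,3q\}$, and by \eqref{eq:heights},
\[
\sum_{j\in I_k}a_j=\sum_{j\in I_k}h_j+O(q\beta)=B+O(q\beta).
\]
The left side and $B$ are both multiples of $\Lambda=2Kq\beta$. For large $K$ they are therefore equal, so the instance is solvable.
\end{proof}

\subsection{An error of $\eps n$ can be achieved}

The error in Theorem \ref{tm:gap} cannot be raised to a constant fraction of $n$, unless $\mathrm P=\mathrm{NP}$. The proof combines a net with a standard fact from the theory of distance-preserving subgraphs: a bounded number of consistently chosen shortest paths branch at a bounded number of vertices (see \cite{CE,KNZ}).

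\begin{theorem}\label{tm:ptas}
For every fixed $0<\eps<1$ there is a polynomial-time algorithm with the following property. Given a sequence $S$ of length $n$, it either finds a graph whose eccentric sequence is $\eps n$-close to $S$, or correctly reports that $S$ is not eccentric.
\end{theorem}

\begin{proof}
Put $\kappa=\eps n/8$. If $\kappa<1$, we try all graphs. Otherwise, suppose that $G$ realizes $S$. We approximate $G$ by a graph that has a short description.

Let $X$ be a maximal set of vertices with pairwise distances greater than $\kappa$. The balls of radius $\lfloor\kappa/2\rfloor$ around the vertices of $X$ are disjoint, and each has more than $\kappa/2$ vertices. So $|X|\le16/\eps$. For each vertex $v$ choose $c(v)\in X$ within distance $\kappa$ of $v$.

Perturb the edge lengths slightly, so that shortest paths become unique and remain shortest in $G$. Call these paths canonical. The intersection of two canonical paths is empty or a path. Let $G_1$ be the union of the following paths:
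\begin{enumerate}[(i)]
\item the canonical path $Q$ between any two, possibly equal, vertices of $X$;
\item for each such $Q$ and each $y\in c(V(Q))$, the canonical path to $y$ from one vertex $w\in Q$ with $c(w)=y$.
\end{enumerate}
Obtain $G_2$ from $G_1$ by attaching every remaining vertex $v$ of $G$ as a leaf to $c(v)$. Distances between vertices of $X$ are the same in $G$ and $G_2$.

Every vertex $v$ has some $y\in X$ with $\dist_G(v,y)\le\kappa$ and $\dist_{G_2}(v,y)\le3\kappa$. This is clear for the attached leaves and for vertices on paths of type (ii). If $v$ lies on a path $Q$ of type (i), take $y=c(v)$. The chosen vertex $w\in Q$ is within distance $2\kappa$ of $v$ along $Q$, and within distance $\kappa$ of $y$ along a path of type (ii). It follows that
\[
|\dist_G(u,v)-\dist_{G_2}(u,v)|\le8\kappa=\eps n\qquad\text{for all }u,v .
\]
So the eccentricity of each vertex changes by at most $\eps n$. Sorting does not increase this error, so the eccentric sequence of $G_2$ is $\eps n$-close to $S$.

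The number of paths in (i) and (ii) is bounded in terms of $\eps$. Mark their ends and the ends of their pairwise intersections. Every unmarked vertex of $G_1$ has degree two. Hence $G_2$ arises from a multigraph of bounded size by subdividing its edges and attaching leaves to its original vertices. Such a graph is specified by a bounded number of integers between $0$ and $n$.

The algorithm tries all connected simple graphs of order $n$ of this form, of which there are polynomially many. If none of them has an eccentric sequence $\eps n$-close to $S$, then $S$ is not eccentric.
\end{proof}

\section{Sequences near the ends of the range}

Theorem \ref{tm:npc}(3) requires both $D-r$ and $2r-D$ to be at least a fixed power of $r$. The reduction needs many levels to hold the bins, and it needs room on the cycle for the short shadows. We expect that the first requirement reflects a real change in complexity.

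\begin{conjecture}
For every fixed $k$, eccentric sequences with at most $k$ distinct values can be recognized in polynomial time.
\end{conjecture}

At the other end, our counting argument gives no information.

\begin{problem}
For a fixed $k\ge1$, how hard is it to recognize eccentric sequences with least entry $r$ and largest entry $2r-k$?
\end{problem}

\end{document}
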